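# Equilibria of Round-Robin: Fairness for Subadditive Agents and the Iterated Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online round-robin, agents take turns to pick goods and observe all earlier picks. Goldberg, Hollender and Tyrovolas showed that for additive agents every subgame perfect Nash equilibrium is proportional up to one good (PROP1). We determine, almost exactly, how much of this guarantee survives for subadditive agents. With $m$ goods and any number of agents, every equilibrium is $\Omega(2^{-\log^* m})$-PROP1, where $\log^*$ is the iterated logarithm. The loss therefore grows more slowly than any fixed iterate of the logarithm, whereas approximating utilities by additive ones loses a factor of $\log m$. The iterated logarithm is necessary: for every fixed number $n\ge3$ of agents, some equilibria are only $O(1/\log^* m)$-PROP1. For a fixed number of agents, the same two bounds hold for envy-freeness up to one good (EF1). Our main tool is a new coupling theorem: a spread random set can be covered by a uniformly random set, up to a remainder that is exponentially more spread. Our results also improve the logarithmic bound of Alon, Hefetz and Krivelevich for biased Maker–Breaker colourability games.

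## 1 Introduction

A sports draft divides indivisible goods by a very simple rule. Teams choose athletes in a fixed cyclic order, and each sees the choices made so far. Teams plan ahead, so the fairness of a draft should be judged at equilibrium. Their utilities are also not additive, since a second goalkeeper is worth less than the first.

Goldberg, Hollender and Tyrovolas (2026) study this extensive-form game for subadditive agents. They show that its equilibria are hard to compute. They also show that equilibria can violate EF1 but always satisfy PROP1. However, their fairness guarantees require additive utilities. We ask what an equilibrium guarantees to an agent whose utility is only subadditive.

Two cases are understood. If the utility is XOS, and in particular if it is submodular, the agent can pick greedily according to a supporting additive function. This secures a $1/n$ fraction of the value available at her first turn. If there are only two agents, strategy stealing secures half of that value for every subadditive utility (Feige, 2025).

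Neither argument extends to three subadditive agents. Approximation by additive functions loses a factor of order $\log m$ (Dobzinski, 2007; Bhawalkar and Roughgarden, 2011), and we know of no better general bound in the literature. This paper shows that the true loss is unbounded but vastly smaller.

### 1.1 Our Contributions

Our main result (Theorem 12) is that in every pure Nash equilibrium of online round-robin, a subadditive agent receives at least a
$$\frac{1}{35\,(n-1)\,2^{\log^* m}}$$
fraction of her value for the goods available at her first turn. Nothing is assumed about the other agents. If all agents are subadditive, every equilibrium is $\Omega(2^{-\log^* m})$-PROP1, with a constant independent of $n$.

We complement this with a construction for three or more agents (Theorem 14). The first agent values the set of all goods at $\log^* m-2$ or more, yet receives value $1$ in a subgame perfect equilibrium. So for every fixed $n\ge 3$, the best factor $\alpha$ for which all equilibria are $\alpha$-PROP1 satisfies
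$$\Omega\big(2^{-\log^* m}\big)\;\le\;\alpha\;\le\;O\big(1/\log^* m\big).$$
The same holds for $\alpha$-EF1. With two agents both factors are constant.

The proof of the main result has three steps.

1. If the other agents can hold an agent to a low value, then the complements of her low-value bundles support a *spread* distribution (Lemma 10).
2. Two samples of a $q$-spread distribution can be coupled so that their intersection is $\exp(-\Omega(q^{-1/4}))$-spread (Lemma 8). This follows from our coupling theorem (Theorem 5).
3. After $\log^* m$ repetitions the intersection is empty. Thus few low-value bundles cover all the goods, and subadditivity finishes the proof.

### 1.2 Related Work

Equilibria of online round-robin were studied by Kohler and Chandrasekaran (1971) for two additive agents, and by Kalinowski et al. (2013) for more. Babaioff and Feige (2022) use the value that an agent can secure in a picking order as a fair share. In the offline game, agents submit rankings in advance and cannot react to a deviation. For that game, Amanatidis et al. (2023) prove constant-factor EF1 guarantees for submodular agents and for subadditive cancellable agents.

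An agent facing hostile opponents plays a biased Maker–Breaker game. Duffus, Łuczak and Rödl (1998) asked how large the chromatic number of a graph $G$ must be for Maker to claim a subgraph that is not $t$-colourable, and in particular whether a constant suffices. Alon, Hefetz and Krivelevich (2010) showed that order $\log|V(G)|$ suffices when the players claim edges; see also Ferber et al. (2013). Corollary 13 replaces this by a function that grows more slowly than any fixed iterate of the logarithm.

Spread distributions were introduced by Talagrand (2010). They underlie the work of Alweiss et al. (2021) on sunflowers and of Frankston et al. (2021) on thresholds. Those proofs control the *size* of the part of a spread set that a random set leaves uncovered, as does the selector theorem of Pham (2025). Combined with Lemma 10, they give a loss of $O(\log\log m)$. Theorem 5 controls the *spread* of the uncovered part, which is what allows us to iterate.

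The proof of Theorem 5 combines three existing ideas: the Fourier kernel of Li (2026), the maximum-entropy coupling of Hua, Song and Tudose (2026), and a log-concavity argument in the style of Bobkov and Nazarov (2003). We prove the versions that we need.

## 2 Preliminaries

There are $n\ge2$ agents and a set $M$ of $m$ items. Each agent $i$ has a monotone utility function $u_i\colon 2^M\to\mathbb R_{\ge0}$ with $u_i(\varnothing)=0$. It is *subadditive* if $u_i(S\cup T)\le u_i(S)+u_i(T)$ for all $S,T$. We abbreviate $S\cup\{g\}$ to $S+g$ and $S\setminus\{g\}$ to $S-g$.

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$. Then $\log^* m$ is the least $j$ with $\mathrm{tow}(j)\ge m$.

**Definition 1.** Let $0<\alpha\le1$. An allocation $S_1,\dots,S_n$ is *$\alpha$-PROP1* if for every $i$, either $u_i(S_i)\ge\alpha u_i(M)/n$ or some $g\notin S_i$ has $u_i(S_i+g)\ge\alpha u_i(M)/n$. It is *$\alpha$-EF1* if for all $i,j$ with $S_j\neq\varnothing$, some $g\in S_j$ has $u_i(S_i)\ge\alpha u_i(S_j-g)$.

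**Round-robin.** Agents $1,\dots,n$ pick one available item at a time, in cyclic order, until none is left. All picks are observed. A strategy chooses a pick in every state in which the agent moves. A profile is a *pure Nash equilibrium* if no agent gains by changing her strategy. It is a *subgame perfect Nash equilibrium* (SPNE) if this holds starting from every state.

Given a profile, $S_i$ denotes the final bundle of agent $i$. We write $M_i$ for the set of items available at her first turn, with $M_i=\varnothing$ if she has no turn.

**Definition 2.** Let $u$ be a utility function on a set $V$, and let $b\ge1$ be an integer. In the *picking game*, Maker takes one item of $V$, Breaker takes $b$ items (or all that remain), and this repeats until none is left. Maker maximises the value under $u$ of her bundle, and Breaker minimises it. We write $\mathrm{val}_b(u,V)$ for the value of this zero-sum game.

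By backward induction, both players have strategies that are optimal from every state.

**Lemma 3.** In every pure Nash equilibrium of round-robin, $u_i(S_i)\ge\mathrm{val}_{n-1}(u_i,M_i)$ for every agent $i$.

*Proof.* Agent $i$ can deviate to Maker's optimal strategy. This does not change the picks made before her first turn. From then on, the other agents together act as Breaker with $b=n-1$. ∎

**Spread and log-concavity.** An *$\varepsilon$-random* subset of a finite set contains each element independently with probability $\varepsilon$.

**Definition 4.** A random set $A\subseteq V$, or its distribution, is *$q$-spread* if $\Pr[T\subseteq A]\le q^{|T|}$ for all $T\subseteq V$.

A non-negative function is *log-concave* if its logarithm, which may equal $-\infty$, is concave. Products of log-concave functions are log-concave. We use the theorem of Prékopa (1973): if $F(s,t)$ is log-concave on $\mathbb R^d\times\mathbb R$, then $t\mapsto\int F(s,t)\,ds$ is log-concave.

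## 3 Structural Properties of Spread Distributions

Throughout this section $V$ is a finite set. We begin with our main tool.

**Theorem 5 (Coupling with a spread remainder).** Let $0<\delta<1$, and let $\pi$ be a $\delta^4$-spread distribution on subsets of $V$. There is a coupling of $A\sim\pi$ with a $\frac12$-random set $W\subseteq V$ such that, conditional on $A$, the set $A\setminus W$ is $2e^{-1/(6\delta)}$-spread.

The gain cannot be more than exponential. If $A$ is a uniformly random singleton among $L$ elements, then $A$ is $1/L$-spread, but $W$ is empty with probability $2^{-L}$.

We prepare the proof with two lemmas, both proved in Appendix A. The first is a variant of the theorem of Li (2026); see also Fang and Wang (2026).

**Lemma 6.** Let $0<\varepsilon<1$, and let $\pi$ be $\varepsilon^2$-spread. There is a coupling $(A,Z,Y)$ in which $A\sim\pi$, the set $Z$ is an $\varepsilon$-random subset of $A$ conditional on $A$, the set $Y$ is an $\varepsilon$-random subset of $V$, and $A\subseteq Y\cup Z$ always.

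Now give each $x\in V$ an independent *label* $s_x\in(0,1)$ with density $2s_x$, so that $\Pr[s_x\le t]=t^2$. Lemma 6 lets us choose $A$ so that its labels are small on average. The second lemma, adapted from Hua, Song and Tudose (2026), makes this choice log-concave in the labels.

**Lemma 7.** Let $0<\delta<1$, and let $\pi$ be $\delta^4$-spread with support $\mathcal A$. There are positive log-concave functions $p_A$ on $\mathbb R^V$, for $A\in\mathcal A$, such that $\sum_Ap_A=1$ and
$$\mathbb E[p_A(s)]=\pi(A),\qquad \mathbb E[s_x\,p_A(s)]\le2\delta\,\pi(A)\quad\text{for all }x\in A .$$

*Proof of Theorem 5.* Draw the labels $s$, and then choose $A$ with probability $p_A(s)$. By Lemma 7, $A\sim\pi$ and $\mathbb E[s_x\mid A]\le2\delta$ for all $x\in A$. The set $W=\{x: s_x\le1/\sqrt2\}$ is $\frac12$-random.

Fix $A\in\mathcal A$ and $T\subseteq A$. Write $z_+=\max(z,0)$, and for $0\le t<1$ define
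$$\varphi(t)=\mathbb E\Big[\prod_{x\in T}\Big(1-\frac t{s_x}\Big)_+\;\Big|\;A\Big].$$
We chose the label density so that it cancels the denominators:
$$\varphi(t)=\frac{2^{|V|}}{\pi(A)}\int_{(0,1)^V}\prod_{x\in T}(s_x-t)_+\prod_{x\in V\setminus T}s_x\cdot p_A(s)\,ds .$$
Each factor of the integrand is log-concave in $(s,t)$, and so is the indicator of the cube. By Prékopa's theorem, $\varphi$ is log-concave. It is positive on $[0,1)$, and $\varphi(0)=1$. Hence $\ln\varphi(t)/t$ is non-increasing on $(0,1)$.

Next we bound the slope at zero. For fixed $s$, the non-negative quantity $\big(1-\prod_{x\in T}(1-t/s_x)_+\big)/t$ tends to $\sum_{x\in T}1/s_x$ as $t\downarrow0$. Fatou's lemma and Jensen's inequality give
$$\liminf_{t\downarrow0}\frac{1-\varphi(t)}{t}\;\ge\;\sum_{x\in T}\mathbb E\Big[\frac1{s_x}\;\Big|\;A\Big]\;\ge\;\frac{|T|}{2\delta}.$$
Since $\ln\varphi\le\varphi-1$, it follows that $\ln\varphi(t)/t\le-|T|/(2\delta)$ for all $t\in(0,1)$. In particular, $\varphi(1/3)\le e^{-|T|/(6\delta)}$.

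Finally, if $T\cap W=\varnothing$ then $s_x>2/3$ for all $x\in T$. In that case every factor $1-1/(3s_x)$ is at least $1/2$. Therefore
$$\Pr[T\subseteq A\setminus W\mid A]\;\le\;2^{|T|}\varphi(1/3)\;\le\;\big(2e^{-1/(6\delta)}\big)^{|T|}.$$
For $T\not\subseteq A$ this probability is zero. ∎

By placing one sample in $W$ and another in its complement, we make their intersection exponentially more spread.

**Lemma 8.** Let $r\ge4$, and let $\pi$ be $(100r)^{-4}$-spread. There is a coupling of $A\sim\pi$ and $A'\sim\pi$ in which $A\cap A'$ is $(100\cdot2^r)^{-4}$-spread.

*Proof.* Apply Theorem 5 with $\delta=1/(100r)$, and put $\eta=2e^{-50r/3}<1$. The complement of a $\frac12$-random set is also $\frac12$-random. So we can draw $W$ first, and then draw $A$ and $A'$ so that both $(A,W)$ and $(A',V\setminus W)$ follow the coupling of Theorem 5. Then $A\setminus W$ and $A'\cap W$ are both $\eta$-spread.

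If $\varnothing\ne T\subseteq A\cap A'$, then at least half of $T$ lies in one of these two sets. A union bound over the subsets of $T$ gives
$$\Pr[T\subseteq A\cap A']\le2\cdot2^{|T|}\eta^{|T|/2}\le(4\sqrt\eta)^{|T|}.$$
As $e^{25/3}>2^{12}$ and $r\ge4$, we have
$$4\sqrt\eta\;\le\;6\cdot2^{-12r}\;\le\;6\cdot2^{-32}\cdot2^{-4r}\;\le\;(100\cdot2^r)^{-4}.$$
∎

**Theorem 9 (Empty intersections).** Let $b\ge1$ be an integer, and let $V\neq\varnothing$. Suppose that a family $\mathcal K\subseteq2^V$ supports a $2^{-1/b}$-spread distribution. Then some at most $35\,b\,2^{\log^*|V|}$ members of $\mathcal K$ have empty intersection.

*Proof.* We claim that for every $j\ge0$ there is a $(100\,\mathrm{tow}(j+2))^{-4}$-spread random set that is always an intersection of at most $35b\cdot2^j$ members of $\mathcal K$.

For $j=0$, intersect $35b$ independent samples. The result is $2^{-35}$-spread, and $2^{35}>400^4$. The inductive step is Lemma 8 with $r=\mathrm{tow}(j+2)$.

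For $j=\log^*|V|$, each element lies in the random set with probability less than $1/|V|$. So the set is empty with positive probability. ∎

## 4 Equilibrium Fairness for Subadditive Utility Functions

We now connect the picking game to spread distributions. The proof uses the potential function of Erdős and Selfridge (1973), in the biased form due to Beck (1982).

**Lemma 10.** Let $\tau=\mathrm{val}_b(u,V)$. The family $\mathcal K=\{K\subseteq V: u(V\setminus K)\le\tau\}$ supports a $2^{-1/b}$-spread distribution.

*Proof.* Suppose not. Then every distribution on $\mathcal K$ admits a set $T$ with $2^{|T|/b}\Pr[T\subseteq K]>1$. By the minimax theorem, there is a distribution $\mu$ on subsets of $V$ such that
$$\sum_{T\subseteq K}\mu(T)\,2^{|T|/b}>1\qquad\text{for all }K\in\mathcal K.\tag{1}$$

When Maker holds $S$ and Breaker holds $K$, define
$$\Phi=\sum_{T:\,T\cap S=\varnothing}\mu(T)\,2^{|T\cap K|/b}.$$
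Let $\Phi_x$ be the sum of the terms with $x\in T$. Initially $\Phi=1$.

Let Maker always take an available item $x$ that maximises $\Phi_x$, and call this maximum $D$. Her pick decreases $\Phi$ by $D$ and increases no $\Phi_y$. Each pick of Breaker multiplies the terms containing his item by $2^{1/b}$. So his $j$th pick in the round increases $\Phi$ by at most $(2^{1/b}-1)2^{(j-1)/b}D$. These amounts sum to $D$ over $j=1,\dots,b$. Hence $\Phi\le1$ at the end of the game.

Let Breaker play optimally against this strategy. His final bundle $K$ then lies in $\mathcal K$. The final value of $\Phi$ is the left-hand side of (1), a contradiction. ∎

**Theorem 11 (Value of the picking game).** For every subadditive utility function $u$ on a non-empty set $V$, and every $b\ge1$,
$$\mathrm{val}_b(u,V)\;\ge\;\frac{u(V)}{35\,b\,2^{\log^*|V|}}.$$

*Proof.* By Lemma 10 and Theorem 9, there are $k\le35\,b\,2^{\log^*|V|}$ sets $K_1,\dots,K_k\in\mathcal K$ with empty intersection. Their complements cover $V$, and each has value at most $\tau$. By subadditivity, $u(V)\le k\tau$. ∎

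This gives our main result.

**Theorem 12 (Equilibrium fairness).** Let $\lambda=2^{\log^* m}$. In every pure Nash equilibrium of online round-robin, and hence in every SPNE, each subadditive agent $i$ has
$$u_i(S_i)\;\ge\;\frac{u_i(M_i)}{35(n-1)\lambda}.\tag{2}$$
If all agents are subadditive, the allocation is $\frac1{36\lambda}$-PROP1 and $\frac1{35(n-1)\lambda}$-EF1.

*Proof.* Inequality (2) is trivial if $M_i=\varnothing$. Otherwise it follows from Lemma 3 and Theorem 11.

For PROP1, agent 1 has $M_1=M$, so (2) suffices. For $i>1$, the set $M\setminus M_i$ has at most $n-1$ items, and none of them is in $S_i$. Let $g$ be the one that agent $i$ values most. Then
$$u_i(M)\le u_i(M_i)+(n-1)u_i(\{g\})\le(35\lambda+1)(n-1)\,u_i(S_i+g)\le36\lambda n\,u_i(S_i+g).$$

For EF1, let $g$ be the first item picked by agent $j$. Then $S_j-g\subseteq M_i$, so $u_i(S_j-g)\le u_i(M_i)$, and (2) applies. ∎

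Theorem 11 also applies to positional games on graphs.

**Corollary 13.** Let $G$ be a graph with at least one edge, and let Breaker take $b$ elements for each one taken by Maker. If the players take vertices, Maker can obtain an induced subgraph with chromatic number at least $\chi(G)/(35\,b\,2^{\log^*|V(G)|})$. If they take edges, she can obtain a subgraph with chromatic number at least $\chi(G)^{1/(35\,b\,2^{\log^*|E(G)|})}$.

*Proof.* The function $S\mapsto\chi(G[S])$ is a subadditive utility function on the vertices. The chromatic number of a union of two edge sets is at most the product of their chromatic numbers. So $S\mapsto\log\chi\big((V(G),S)\big)$ is a subadditive utility function on the edges. Apply Theorem 11 to each. ∎

## 5 Unfair Equilibria for Three or More Agents

For two agents, Feige (2025) proves that $\mathrm{val}_1(u,V)\ge u(V)/2$ for every subadditive $u$. The proof of Theorem 12 then gives constant factors. We now show that a dependence on $\log^* m$ appears as soon as there is a third agent.

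**Theorem 14 (The iterated logarithm is necessary).** For all $n\ge3$ and $m\ge17$, there is an instance in which agent 1 is subadditive, all other agents are additive, $u_1(M)\ge\log^* m-2$, and some SPNE gives agent 1 utility $1$. If this SPNE is $\alpha$-PROP1 or $\alpha$-EF1, then $\alpha\le2n/(\log^* m-2)$.

We construct a rooted tree of height $\ell=\log^* m-3\ge1$. Let $m_0=1$. A node at height $h\ge1$ has $3^{m_{h-1}}+1$ children, so its subtree has $m_h=m_{h-1}(3^{m_{h-1}}+1)$ leaves.

Since $4k(3^k+1)\le2^{4k}$ for all $k\ge1$, induction gives $4m_h\le\mathrm{tow}(h+2)$. Thus $m_\ell<\mathrm{tow}(\log^* m-1)<m$, and we can identify the leaves with distinct items.

A bundle *touches* a node if it contains a leaf of that node's subtree. A bundle is *porous* if every internal node has a child that the bundle does not touch. Singletons are porous. Let $u_1(S)$ be the least number of porous bundles needed to cover $S$. This function is monotone and subadditive, and $u_1(\varnothing)=0$.

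**Lemma 15.** $u_1(M)\ge\ell+1$.

*Proof.* Take any $\ell$ porous bundles. Walk down from the root, and at step $j$ move to a child that the $j$th bundle does not touch. The walk ends at a leaf that lies in none of the bundles. ∎

Breaker defends each node by playing the box game of Chvátal and Erdős (1978). The difficulty is that one pick of Maker affects a node at every level, while Breaker may have only two picks. The next proof shows that one level per round is all he needs to answer.

**Lemma 16.** For every $b\ge2$, Breaker can force Maker's bundle to be porous.

*Proof.* Suppose that Maker takes a leaf $x$, and that it is not her first leaf. Let $v$ be the lowest ancestor of $x$ that her bundle touched before this pick. Breaker *responds at $v$*, as described below. He makes all other picks arbitrarily. So for each internal node $v$, Breaker responds at $v$ every time Maker touches a new child of $v$, except the first time.

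Each internal node keeps its own set of *marks*. To respond at $v$, Breaker does the following twice. He chooses an untouched child of $v$ with the fewest marks, marks an unmarked leaf in its subtree, and takes that leaf unless he already owns it. He stops responding at $v$ once an untouched child is fully marked. Such a child belongs entirely to him, so it stays untouched.

Fix $v$, with $d=3^k+1$ children that have $k$ leaves each. Suppose for contradiction that Maker eventually touches all $d$ children. Then no untouched child is ever fully marked.

Let $t_a$ be the total number of marks on untouched children when exactly $a$ are untouched, counted after any response. Then $t_{d-1}=0$. The numbers of marks on untouched children always differ by at most one, so the next child that Maker touches carries at most $t_a/a+1$ marks. Breaker then adds two. Hence, for $2\le a\le d-1$,
$$t_{a-1}\ge t_a-\frac{t_a}{a}+1,\qquad\text{that is,}\qquad\frac{t_{a-1}}{a-1}\ge\frac{t_a}{a}+\frac1{a-1}.$$
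Summing gives $t_1\ge\sum_{j=1}^{d-2}1/j\ge\ln(d-1)>k$. This is impossible, as the last untouched child has only $k$ leaves. ∎

*Proof of Theorem 14.* Let agents $2,\dots,n$ value every item at $1$. In every state, let agent 1 play optimally for Maker, and let the others play optimally for Breaker with $b=n-1$.

Agent 1 has no profitable deviation in any subgame. Neither do the others, since the number of items each of them receives is fixed. So this profile is an SPNE. By Lemmas 15 and 16, $u_1(M)\ge\log^* m-2$ and $u_1(S_1)=1$.

Every item $g$ has $u_1(S_1+g)\le2$, so $\alpha$-PROP1 implies $u_1(M)\le2n/\alpha$. Similarly, $\alpha$-EF1 implies $u_1(S_j)\le1/\alpha+1\le2/\alpha$ for all $j$, and again $u_1(M)\le2n/\alpha$. ∎

## 6 Conclusion

Equilibria of online round-robin remain almost proportional for all subadditive agents. For any fixed number of agents greater than two, the worst-case loss lies between $\log^* m$ and $2^{\log^* m}$, up to constant factors.

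Three questions remain. First, we have not closed the gap between these bounds. The upper bound doubles the number of sets at each use of Lemma 8, and we expect $\log^* m$ to be the truth. Second, the equilibrium in Theorem 14 relies on how indifferent agents break ties. We do not know whether strict preferences over bundles restore a constant factor. Third, Theorem 11 is existential, and we do not know whether its guarantee can be attained efficiently.

## A Omitted Proofs

### A.1 Proof of Lemma 6

The pair $(A,Z)$ and the set $Y$ have prescribed distributions, and we seek a coupling in which $A\subseteq Y\cup Z$.

Let $\mathcal Y$ be a family of subsets of $V$, and let $\mathcal H$ be a family of pairs $(A,Z)$. Suppose that no $Y\in\mathcal Y$ and $(A,Z)\in\mathcal H$ satisfy $A\subseteq Y\cup Z$. Write $\beta=\Pr[Y\in\mathcal Y]$ and $\gamma=\Pr[(A,Z)\in\mathcal H]$. By the max-flow min-cut theorem, it suffices to show that $\beta+\gamma\le1$ for all such families.

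Let $f$ be the indicator of $\mathcal Y$, and let $h_A(Z)$ be the indicator of $(A,Z)\in\mathcal H$. Put
$$\psi_x(Y)=\frac{\mathbf 1[x\in Y]-\varepsilon}{\sqrt{\varepsilon(1-\varepsilon)}},\qquad\psi_T=\prod_{x\in T}\psi_x,\qquad\kappa=\frac{1-\varepsilon}{\varepsilon}.$$
The functions $\psi_T$ form an orthonormal basis for functions of an $\varepsilon$-random set. Write $\hat f(T)$ and $\hat h_A(T)$ for the coefficients in this basis, where $T\subseteq A$ in the second case.

If $x\notin Y\cup Z$, then $\kappa\,\psi_x(Y)\psi_x(Z)=1$. Hence the product
$$f(Y)\,h_A(Z)\prod_{x\in A}\big(1-\kappa\,\psi_x(Y)\psi_x(Z)\big)$$
is identically zero. Fix $A$, expand the product, and average over independent $Y$ and $Z$. This gives
$$\sum_{T\subseteq A}(-\kappa)^{|T|}\hat f(T)\,\hat h_A(T)=0 .$$

Now average over $A\sim\pi$. The term $T=\varnothing$ contributes $\beta\gamma$. By the Cauchy–Schwarz inequality,
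$$(\beta\gamma)^2\le\Big(\sum_{T\ne\varnothing}\Pr[T\subseteq A]\,\kappa^{2|T|}\hat f(T)^2\Big)\Big(\mathbb E_A\sum_{\varnothing\ne T\subseteq A}\hat h_A(T)^2\Big).$$
Since $\pi$ is $\varepsilon^2$-spread and $\varepsilon\kappa\le1$, Parseval's identity bounds the first factor by $\beta(1-\beta)$. The second factor equals $\mathbb E_A[\hat h_A(\varnothing)(1-\hat h_A(\varnothing))]$, which is at most $\gamma(1-\gamma)$ by concavity.

So either $\beta\gamma=0$ or $\beta\gamma\le(1-\beta)(1-\gamma)$. In both cases $\beta+\gamma\le1$. ∎

### A.2 Proof of Lemma 7

The set $\{x:s_x\le\delta\}$ is $\delta^2$-random. Draw $(A,Z,Y)$ from Lemma 6 with $\varepsilon=\delta^2$, and then draw the labels conditional on $\{x:s_x\le\delta\}=Y$. The labels have the required distribution. Every $x\in A$ has $s_x\le\delta+\mathbf 1[x\in Z]$. So this coupling satisfies
$$\mathbb E[s_x\mid A]\le\delta+\delta^2\qquad\text{for all }x\in A.\tag{3}$$

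Introduce variables $v_A\in\mathbb R$ and $U_{A,x}\ge0$, for $A\in\mathcal A$ and $x\in A$. Write $\|U_A\|=\sum_{x\in A}U_{A,x}$, and define
$$\theta_A(s)=v_A-\sum_{x\in A}U_{A,x}s_x,\qquad\Psi(v,U)=\mathbb E\Big[\ln\sum_{B\in\mathcal A}e^{\theta_B(s)}\Big]-\sum_{A\in\mathcal A}\pi(A)\big(v_A-2\delta\|U_A\|\big).$$

We first show that $\Psi$ attains its minimum. Adding the same constant to every $v_A$ does not change $\Psi$, so we may assume that $\max_Av_A=0$.

The logarithm is at least $\theta_A(s)$ for the set $A$ chosen by the coupling above. By (3),
$$\Psi\ge(\delta-\delta^2)\sum_A\pi(A)\|U_A\|.$$
The logarithm is also at least $-\max_A\|U_A\|$, as we see by considering a set $A$ with $v_A=0$. So
$$\Psi\ge\sum_A\pi(A)|v_A|-\max_A\|U_A\|.$$
On any sublevel set of $\Psi$, the first inequality bounds $U$, and the second then bounds $v$. As $\Psi$ is continuous, a minimiser exists.

At a minimiser, let
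$$p_A(s)=\frac{e^{\theta_A(s)}}{\sum_{B}e^{\theta_B(s)}}.$$
These functions are positive and sum to $1$. They are log-concave, because $\theta_A$ is affine and $\ln\sum_Be^{\theta_B}$ is convex.

The labels are bounded, so we may differentiate under the expectation. The first-order conditions are
$$\frac{\partial\Psi}{\partial v_A}=\mathbb E[p_A(s)]-\pi(A)=0,\qquad\frac{\partial\Psi}{\partial U_{A,x}}=2\delta\,\pi(A)-\mathbb E[s_x\,p_A(s)]\ge0 .$$
These are the two required properties. ∎
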